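\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[ruled,noline,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\qr}{\mathsf{qr}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\title{A Short Proof of FO-Query Enumeration over\\ SLP-Compressed Structures of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

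\begin{document}
\maketitle

\begin{abstract}
Lohrey, Maneth and Schmid showed that the answers to a first-order query over a structure of bounded degree can be enumerated with linear preprocessing and constant delay when the structure is compressed by a straight-line program (SLP) that satisfies the apex condition. We give a short, self-contained proof of their theorem, with the same machine model and the same output format. The proof does not use the apex condition. The theorem therefore holds for all SLPs, which answers a question of theirs.
\end{abstract}

\section{Introduction}

\emph{FO-query enumeration} asks for a repetition-free list of the tuples that satisfy a first-order formula $\phi(x_1,\ldots,x_k)$ in a finite structure $\U$. It contains model checking as the case $k=0$. An algorithm for this problem is judged by its \emph{preprocessing time} and by the \emph{delay} between two outputs. For a fixed formula and structures of bounded degree, linear preprocessing and constant delay are possible \cite{DG07,KS11}.

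\paragraph{Query evaluation over compressed data.}
A \emph{straight-line program} (SLP) for a structure is a hyperedge replacement grammar that generates only this structure. It can be exponentially smaller than the structure, so one wants preprocessing that is linear in the size of the SLP. Lohrey, Maneth and Schmid \cite{LMS25} achieved this for structures of bounded degree that are given by \emph{apex} SLPs, in which no nonterminal of a right-hand side is attached to a contact node. They asked whether the apex restriction is needed.

\paragraph{Main result.}
We give a simpler proof of their theorem, which also removes the restriction. The following statement is made precise in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $D$ be an SLP, apex or not, for a structure $\U$ of degree at most $d$, and let $\phi$ be an FO-formula. Then $\phi(\U)$ can be enumerated with preprocessing time $f(d,|\phi|)\cdot|D|$ and delay $f(d,|\phi|)$, where $f$ is a computable function.
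\end{theorem}

The proof in \cite{LMS25}, which is the only earlier one that we know, handles a node through a path in the dag of the SLP. We instead carry each node together with its neighborhood, written out with the names that the nodes have in $\U$. This object has constant size, and no later step has to inspect a path. The argument becomes shorter in three places.

\begin{itemize}
\item \emph{Distances.} To decide whether two nodes are close, \cite{LMS25} shortens, compares and restores contracted paths. Here it suffices to look up the name of one node in the neighborhood of the other.

\item \emph{Logic.} In \cite{LMS25} the query is put into Gaifman normal form, its local sentences are evaluated separately, types of tuples are factorized, and nodes are counted to tell short lists from long ones. We replace all this by one recursive procedure that lists the witnesses of a single quantifier (Algorithm~\ref{alg:wit}).

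\item \emph{Compression.} In \cite{LMS25} paths are enumerated in lexicographic order with the help of the next link data structure of \cite{GKPS05}. We describe the set of all neighborhoods by a recurrence that uses only disjoint union and adding a number to all names (Lemma~\ref{lem:rec}). Listing this set is then a preorder traversal of a binary tree (Lemma~\ref{lem:sets}).
\end{itemize}

No external theorem is used. The one classical fact that we need, the locality of FO, is proved in Appendix~\ref{app}.

\paragraph{Related work.}
From \cite{LMS25} we take the setting, the additive naming of nodes, and the idea of finding each neighborhood in a local expansion of a nonterminal. They trace the last idea to \cite{Loh12}. Keeping one list per neighborhood type and skipping the few entries that are too close is the method of Kazana and Segoufin \cite{KS11}. Model checking by neighborhood types goes back to Seese \cite{See96}, and recursions over the formula with neighborhoods of shrinking radius appear in \cite{FG04,KL11}. Fixing the free variables one at a time, with the remaining ones quantified existentially, is a standard technique.

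Lemma~\ref{lem:sets} is not new as a statement. It is essentially the product-free case of the enumerable compact sets with shifts of Mu\~noz and Riveros \cite{MR25}, and the path enumeration theorem of Lohrey and Schmid \cite[Theorem~3.1]{LS26} could serve the same purpose. Like those works, our direct proof keeps an output within constant reach at every step. Recent work on ranked enumeration \cite{Loh26} and direct access \cite{Mun26} concerns MSO-queries over compressed strings.

\section{General Notations}

We write $\mathbb N=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$, and $\uplus$ denotes a disjoint union.

\subsection{Relational structures and first order logic}

A structure $\U$ consists of a finite set $U$ of \emph{nodes} and finitely many relations on $U$, of arbitrary positive arities. A \emph{fact} is a tuple of one of these relations, tagged with the relation symbol. The size $|\U|$ is $|U|$ plus the total length of all facts. The substructure $\U[V]$ \emph{induced} by $V\subseteq U$ has the nodes $V$ and all facts that lie inside $V$; we allow $V=\emptyset$. The union of structures is formed by uniting their nodes and their facts.

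For an FO-formula $\phi$ with free variables $x_1,\ldots,x_k$ let $\phi(\U)=\{\bar a\in U^k:\U\models\phi(\bar a)\}$. The quantifier rank of $\phi$ is $\qr(\phi)$.

\subsection{Distances, spheres and neighborhoods}

In the \emph{Gaifman graph} of $\U$, two distinct nodes are adjacent if some fact contains both. Degrees and distances $\dist_\U$ refer to this graph, and the distance to the empty set is $\infty$. For a set or tuple $X$ of nodes, the \emph{$r$-sphere} is $\Sp_{\U,r}(X)=\{b:\dist_\U(b,X)\le r\}$. If the degree is at most $d$, where $d\geq 2$, this sphere has at most $|X|\cdot d^{r+1}$ nodes.

The \emph{$r$-neighborhood} $\Nb_{\U,r}(\bar a)$ is the structure $\U[\Sp_{\U,r}(\bar a)]$ with the tuple $\bar a$ distinguished as its \emph{center}. It consists of actual nodes of $\U$ and is \emph{not} taken up to isomorphism. Isomorphisms of neighborhoods must map center to center, entry by entry. We write $\bar a\sim_r\bar a'$ if $\Nb_{\U,r}(\bar a)$ and $\Nb_{\U,r}(\bar a')$ are isomorphic. The subscript $\U$ is omitted when it is clear.

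\begin{lemma}\label{lem:basic}
The following hold in every structure $\U$.
\begin{enumerate}
\item[(a)] If $\Sp_r(X)\subseteq V$, then $X$ has the same $r$-sphere in $\U[V]$ as in $\U$.
\item[(b)] An isomorphism $\pi:\Nb_{s+r}(\bar a)\to\Nb_{s+r}(\bar a')$ maps $\Sp_s(\bar a)$ onto $\Sp_s(\bar a')$, and $\bar c\sim_r\pi(\bar c)$ for every tuple $\bar c$ over $\Sp_s(\bar a)$. In particular, $\sim_{s+r}$ refines $\sim_r$.
\item[(c)] Let $r\ge1$, $\bar a\sim_r\bar a'$ and $b\sim_r b'$. If $b\notin\Sp_{3r}(\bar a)$ and $b'\notin\Sp_{3r}(\bar a')$, then $\bar ab\sim_r\bar a'b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a path of length at most $r$ that starts in $X$. Each of its edges comes from a fact that contains a node of $\Sp_{r-1}(X)$. This fact lies inside $\Sp_r(X)$, so the path survives in $\U[V]$.

(b) By (a), all spheres in question can be formed inside the two neighborhoods, where $\pi$ preserves distances.

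(c) Since $\dist(b,\bar a)\ge 3r+1\ge 2r+2$, the spheres $\Sp_r(\bar a)$ and $\Sp_r(b)$ are disjoint and no fact meets both. The same holds for $\bar a'$ and $b'$. Hence the union of the two given isomorphisms is an isomorphism.
\end{proof}

\subsection{Enumeration algorithms and the machine model}

We work on a RAM with uniform cost; register lengths are specified in Section~\ref{sec:ram}. An enumeration outputs each member of a set exactly once and then reports that it has ended. Our bounds on the delay also cover the time before the first output and after the last one.

From now on we fix $d\ge2$ and $\phi(x_1,\ldots,x_k)$. The word \emph{constant} means bounded by a computable function of $d$ and $|\phi|$, and the $O$-notation hides such factors. We discard all relations that do not occur in $\phi$, which does not increase the degree. In a structure of degree at most $d$, every node then lies in a constant number of facts.

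\section{FO-Enumeration from Lists of Neighborhoods}\label{sec:logic}

Let $\U$ have degree at most $d$. We identify each node with a unique \emph{name} that fits into a constant number of registers. Put
\[
h=k+\qr(\phi),\qquad \rho_j=4^{h-j}\quad(0\le j\le h),\qquad \rho=\rho_0 .
\]
For $r\le\rho$, a neighborhood $\Nb_r(b)$ has constant size. We store it by listing its center, its nodes and its facts, all by name. The relation $\sim_\rho$ splits $U$ into a constant number of \emph{classes}.

A \emph{scan} of a class $T$ is an enumeration of $\{\Nb_\rho(b):b\in T\}$ with constant delay. An \emph{index} for $\U$ is a data structure that lists the classes and lets us start a scan of any class at any time. Up to $h$ independent scans may be in progress at once, and a scan may be abandoned. The algorithm of this section accesses $\U$ only through an index.

\begin{proposition}\label{prop:logic}
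Given an index for $\U$, one can enumerate $\phi(\U)$ with constant delay.
\end{proposition}

We use the locality of FO in the following classical form, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
If $\qr(\psi)\le q$ and $\bar a\sim_{4^q}\bar a'$, then $\U\models\psi(\bar a)$ if and only if $\U\models\psi(\bar a')$.
\end{lemma}

Write the sentence $\Phi=\exists x_1\cdots\exists x_k\,\phi$ with $\neg$, $\wedge$ and $\exists$ only, and rename variables so that a quantifier at nesting depth $j$ binds $x_j$. A subformula has \emph{depth} $\ell$ if it lies in the scope of exactly $\ell$ quantifiers. Its free variables are then among $x_1,\ldots,x_\ell$, and its quantifier rank is at most $h-\ell$. A tuple $\bar a=(a_1,\ldots,a_\ell)$ is \emph{equipped} if each $a_j$ is given together with $\Nb_{\rho_j}(a_j)$.

\begin{lemma}\label{lem:wit}
Let $\psi$ be a subformula of $\Phi$ of depth $\ell$. Given an index and an equipped $\ell$-tuple $\bar a$, one can
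\begin{enumerate}
\item[(a)] decide in constant time whether $\U\models\psi(\bar a)$, and
\item[(b)] if $\psi=\exists x_{\ell+1}\,\theta$, enumerate with constant delay the tuples $\bar ab$ with $\U\models\theta(\bar a,b)$, each of them equipped.
\end{enumerate}
\end{lemma}

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwFor{For}{for all}{do}
$Z:=\Sp_{3r}(\bar a)$, where $r=\rho_{\ell+1}$\;
\For{$b\in Z$}{
  \textbf{if} $\U\models\theta(\bar a,b)$ \textbf{then} output $\bar ab$\;}
\For{classes $T$}{
  \For{centers $b$ delivered by a scan of $T$, skipping those in $Z$}{
    \textbf{if} $\U\models\theta(\bar a,b)$ \textbf{then} output $\bar ab$ \textbf{else} abandon this scan\;}}
\caption{the witnesses of $\exists x_{\ell+1}\,\theta$ for an equipped $\ell$-tuple $\bar a$\label{alg:wit}}
\end{algorithm}

\begin{proof}
We use induction on $\psi$. An equality is decided by comparing names. A relational atom is looked up in the neighborhood of its first argument, which has radius at least $1$ and so contains all facts involving that node. Negation and conjunction are immediate. Now let $\psi=\exists x_{\ell+1}\,\theta$. It suffices to prove (b), since for (a) we can run the enumeration until it produces an output or ends. We use Algorithm~\ref{alg:wit}, with $r$ and $Z$ as in its first line.

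\emph{Each step takes constant time.} For $j\le\ell$ we have $\rho_j\ge4r$. By Lemma~\ref{lem:basic}(a), we can read off from $\Nb_{\rho_j}(a_j)$ the sphere $\Sp_{3r}(a_j)$, and also $\Nb_r(b)$ for each $b$ in this sphere. This gives $Z$ as a duplicate-free list of constantly many names, so membership in $Z$ is tested by comparing names. If $b$ comes from a scan, we read off $\Nb_r(b)$ from $\Nb_\rho(b)$. In both cases $\bar ab$ is equipped, and the test of $\theta$ takes constant time by induction.

\emph{Correctness.} Only witnesses are output. None is output twice, because $Z$ and the sets $T\setminus Z$ are pairwise disjoint. For $b,b'\in T\setminus Z$ we have $\bar ab\sim_r\bar ab'$ by Lemma~\ref{lem:basic}(b) and (c). Since $\qr(\theta)\le h-\ell-1$ and $r=4^{h-\ell-1}$, Lemma~\ref{lem:local} shows that either all nodes of $T\setminus Z$ are witnesses or none is. So abandoning a scan loses no witness.

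\emph{Delay.} We count the loop steps of the entire run that produce no output. There are at most $|Z|$ failed tests in the first loop, at most $|Z|$ skipped centers, and one step per class in which its scan ends or is abandoned. The total is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logic}]
For $k=0$ apply Lemma~\ref{lem:wit}(a) to $\phi$. Otherwise let $\phi_i=\exists x_{i+1}\cdots\exists x_k\,\phi$ for $0\le i\le k$, and run $k$ nested loops, starting from the empty tuple. The $i$-th loop applies Lemma~\ref{lem:wit}(b) to $\phi_{i-1}=\exists x_i\,\phi_i$ and the current tuple $(a_1,\ldots,a_{i-1})$. The innermost loop thus produces every tuple of $\phi(\U)$ exactly once.

For $i>1$ the current tuple satisfies $\phi_{i-1}$, so the $i$-th loop is never empty. Hence at most $2k$ requests to the loops lead to the next output or to the end. At any moment, at most one run of Algorithm~\ref{alg:wit} is in progress for each depth $\ell<h$, so $h$ simultaneous scans suffice.
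\end{proof}

\section{Straight-Line Programs for Relational Structures}

We use the SLPs of \cite{LMS25}. An SLP $D$ has a finite set of \emph{nonterminals} $A$, each with a number $\rank(A)\in\mathbb N$, and an initial nonterminal $S$ of rank $0$. Each $A$ has one \emph{production}, which consists of
\begin{itemize}
\item a structure $\U_A$ with a non-empty node set $U_A$,
\item an injection $\tau_A:[\rank(A)]\to U_A$, whose image $C_A$ is the set of \emph{contact nodes}, and
\item a list of \emph{references} $(B_1,\sigma_1),\ldots,(B_m,\sigma_m)$, where $m\ge0$, each $B_i$ is a nonterminal, and $\sigma_i:[\rank(B_i)]\to U_A$ is injective.
\end{itemize}
Whenever a nonterminal $A$ is under discussion, $m$, $B_i$ and $\sigma_i$ refer to its production. Drawing an $i$-th edge from $A$ to $B_i$ for all $A$ and $i$ must give an acyclic multigraph, the \emph{dag} of $D$. The size of $D$ is
\[
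|D|=\sum_A s_A,\qquad\text{where}\quad s_A=|\U_A|+\sum_{i=1}^m\bigl(1+\rank(B_i)\bigr).
\]
The structure $\val(A)$ is built from $\U_A$ and disjoint copies of $\val(B_1),\ldots,\val(B_m)$ by gluing the node $\tau_{B_i}(j)$ of the $i$-th copy to $\sigma_i(j)$, for all $i$ and $j$. The SLP represents $\val(D)=\val(S)$. It is \emph{apex} if in every production the images of the $\sigma_i$ avoid $C_A$. We do not assume this.

\subsection{Representation of nodes}

Each node of $\val(A)$ is created from a node $v$ of some right-hand side $\U_B$, which is reached along a path $p$ from $A$ to $B$ in the dag. Here $v\notin C_B$ unless $p$ is empty. The \emph{lex-representation} \cite{LMS25} of the node is the pair $(\lex_A(p),v)$. The number $\lex_A(p)$ is the position of $p$, counted from $0$, in the lexicographic order of all paths that start in $A$, where a path precedes its extensions. We use these pairs as names and identify $v\in U_A$ with $(0,v)$.

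Let $t_A$ be the number of paths that start in $A$, and define \emph{offsets} $w_1,\ldots,w_m$ for the production of $A$:
\begin{equation}\label{eq:offset}
t_A=1+\sum_{i=1}^m t_{B_i},\qquad w_i=1+\sum_{j<i}t_{B_j}.
\end{equation}
The path that takes the $i$-th edge out of $A$ and continues with $p$ has position $w_i+\lex_{B_i}(p)$. Define the \emph{shift} of a name by $(n,v)+w=(n+w,v)$. A neighborhood, or a set of neighborhoods, is shifted by shifting every name in it. With these names, the construction of $\val(A)$ reads
\begin{equation}\label{eq:val}
\val(A)=\U_A\cup\bigcup_{i=1}^m\eta_i\bigl(\val(B_i)\bigr),\qquad
\eta_i(b)=\begin{cases}\sigma_i(j)&\text{if }b=\tau_{B_i}(j),\\ b+w_i&\text{if }b\notin C_{B_i}.\end{cases}
\end{equation}
Each $\eta_i$ is injective. If $b\notin C_{B_i}$, then the first component of $\eta_i(b)$ lies in the interval $[w_i,w_i+t_{B_i})$. So $\eta_i(b)$ is neither in $U_A$ nor in the image of any $\eta_j$ with $j\ne i$.

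\subsection{Register length}\label{sec:ram}

A path from $A$ is determined by its set of edges, so $t_A\le2^{|D|}$. As in \cite{LMS25}, the machine has long registers of $\Theta(|D|)$ bits, which support only addition, subtraction and comparison. It also has short registers of $O(\log|D|)$ bits, which can serve as pointers. A name occupies one long and one short register. We never use a name as an address.

\section{FO-Enumeration over SLP-Compressed Degree-Bounded Structures}

We can now state Theorem~\ref{thm:intro} precisely. Its restriction to apex SLPs is the main theorem of \cite{LMS25}.

\begin{theorem}\label{thm:main}
There are an algorithm and a computable function $f$ with the following property. On input of an SLP $D$ such that $\val(D)$ has degree at most $d$, and of an FO-formula $\phi(x_1,\ldots,x_k)$, the algorithm enumerates $\phi(\val(D))$ with preprocessing time $f(d,|\phi|)\cdot|D|$ and delay $f(d,|\phi|)$. It outputs nodes in lex-representation.
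\end{theorem}

By Proposition~\ref{prop:logic}, it suffices to build an index for $\val(D)$ in time $O(|D|)$. We first delete the nonterminals that are not reachable from $S$, sort the others topologically, and compute the numbers in \eqref{eq:offset}. This takes time $O(|D|)$. Each remaining $\val(A)$ has degree at most $d$, because a composition of maps $\eta_i$ sends it injectively into $\val(D)$ and preserves facts.

\subsection{Expansions of nonterminals}

For a nonterminal $A$, define two induced substructures of $\val(A)$ and two sets of neighborhoods. All spheres, neighborhoods and distances in this definition are taken in $\val(A)$:
\begin{align*}
\Ex_A&=\val(A)[\Sp_{2\rho}(U_A)], & L_A&=\{\Nb_\rho(a):\dist(a,C_A)>\rho\},\\
\K_A&=\val(A)[\Sp_{2\rho}(C_A)], & F_A&=\{\Nb_\rho(a):\dist(a,C_A)>\rho,\ \dist(a,U_A)\le\rho\}.
\end{align*}
We call $\Ex_A$ the \emph{expansion} of $A$. The set $L_A$ consists of the $\rho$-neighborhoods that avoid the contact nodes, and $F_A$ consists of those among them that meet $U_A$. Since $C_S=\emptyset$, the set $L_S$ consists of the $\rho$-neighborhoods of all nodes of $\val(D)$.

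\begin{lemma}\label{lem:rec}
For every nonterminal $A$,
\begin{align}
\Ex_A&=\U_A\cup\eta_1(\K_{B_1})\cup\cdots\cup\eta_m(\K_{B_m}),\label{eq:E}\\
L_A&=F_A\uplus(L_{B_1}+w_1)\uplus\cdots\uplus(L_{B_m}+w_m).\label{eq:L}
\end{align}
\end{lemma}

\begin{proof}
Let $c$ be a node of $\val(B_i)$. We have $\eta_i(c)\in U_A$ if and only if $c\in C_{B_i}$. If $c\notin C_{B_i}$, then by \eqref{eq:val} the facts of $\val(A)$ that contain $\eta_i(c)$ are exactly the $\eta_i$-images of the facts of $\val(B_i)$ that contain $c$.

Now run breadth-first searches from a node $b$ in $\val(B_i)$ and from $\eta_i(b)$ in $\val(A)$. By the previous paragraph, $\eta_i$ maps each layer of the first search onto the corresponding layer of the second, up to and including the first layer that meets $C_{B_i}$, if there is one. Therefore
\begin{equation}\label{eq:dist}
\dist_{\val(A)}(\eta_i(b),U_A)=\dist_{\val(B_i)}(b,C_{B_i}).
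\end{equation}
If this distance exceeds $\rho$, then the $\rho$-sphere of $b$ contains no contact node, and so
\begin{equation}\label{eq:shift}
\Nb_{\val(A),\rho}(\eta_i(b))=\Nb_{\val(B_i),\rho}(b)+w_i.
\end{equation}

By \eqref{eq:dist}, the node $\eta_i(b)$ lies in $\Ex_A$ if and only if $b$ lies in $\K_{B_i}$. Restricting both sides of \eqref{eq:val} to the nodes of $\Ex_A$ gives \eqref{eq:E}.

Since $C_A\subseteq U_A$, the centers of the neighborhoods in $L_A\setminus F_A$ are exactly the nodes at distance more than $\rho$ from $U_A$. By \eqref{eq:dist}, these are the nodes $\eta_i(b)$ with $i\in[m]$ and $\dist_{\val(B_i)}(b,C_{B_i})>\rho$. Now \eqref{eq:shift} gives \eqref{eq:L}. The union is disjoint because different terms have different centers.
\end{proof}

\begin{example}
Let $A_0$ produce a single edge between its two contact nodes. Let the production of $A_{j+1}$ have contact nodes $u,u'$, one further node $v$, and two references to $A_j$, attached to $(u,v)$ and $(v,u')$. These productions are not apex, and $\val(A_j)$ is a path with $2^j$ edges. The expansion of $A_{j+1}$ consists of at most $8\rho+3$ nodes around $u$, $v$ and $u'$. For $2^j>2\rho$, equation \eqref{eq:L} reads
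\[
L_{A_{j+1}}=F_{A_{j+1}}\uplus(L_{A_j}+1)\uplus(L_{A_j}+2^{j+1}),
\]
where $F_{A_{j+1}}$ consists of the $2\rho+1$ neighborhoods that contain $v$.
\end{example}

\begin{lemma}\label{lem:compute}
All sets $F_A$ can be computed explicitly in total time $O(|D|)$.
\end{lemma}

\begin{proof}
We compute $\Ex_A$, $\K_A$ and $F_A$ bottom-up, in time $O(s_A)$ for each $A$. The first two are stored as pointer structures. Each node is a record with its name and the list of facts that contain it, each fact points to its entries, and we keep pointers to the contact nodes in their order.

The structure $\K_{B_i}$ has at most $\rank(B_i)\cdot d^{2\rho+1}$ nodes, and hence size $O(\rank(B_i))$. Following \eqref{eq:E}, we start with $\U_A$ and add a copy of each $\K_{B_i}$. In this copy the $j$-th contact node is replaced by $\sigma_i(j)$, and all other names are shifted by $w_i$. A fact is inserted only if it is not yet in the list of its first entry. That list has constant length, because $\val(A)$ has degree at most $d$. This builds $\Ex_A$ in time $O(s_A)$.

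The expansion contains $\Sp_{2\rho}(C_A)$ and $\Sp_\rho(U_A)$, and it contains $\Sp_\rho(a)$ for every $a\in\Sp_\rho(U_A)$. By Lemma~\ref{lem:basic}(a), all these spheres can be found by breadth-first search inside $\Ex_A$. One search from $C_A$ gives $\K_A$, and one from $U_A$ gives $\Sp_\rho(U_A)$. For each of the $O(|U_A|)$ nodes $a$ of the latter set, we compute $\Nb_\rho(a)$ in constant time and put it into $F_A$ if it contains no contact node.
\end{proof}

\subsection{Unions and shifts}

The sets $L_A$ can be exponentially large, so we represent them implicitly.

\begin{lemma}\label{lem:sets}
Sets of $\rho$-neighborhoods can be represented by \emph{handles} of constant size that point into a shared memory, such that the following hold.
\begin{enumerate}
\item[(a)] Handles for $\emptyset$ and for a singleton can be created in constant time. From handles for $L$ and $L'$, one can create in constant time a handle for $L+w$ (where $w\in\mathbb N$) and, if the sets are disjoint, for $L\uplus L'$. Older handles remain valid.
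\item[(b)] Given a handle for $L$, one can enumerate $L$ with constant delay. The enumeration does not change the shared memory. It uses a stack of height at most one plus the number of unions performed.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep one member of the set aside and store the others in a binary tree, one per tree node. Formally, a \emph{tree} is either $\nil$ or a pair $(c,w)$ of a pointer $c$ to a cell and a number $w\in\mathbb N$. A \emph{cell} is a triple $(y,s,t)$ of a neighborhood $y$ and two trees $s,t$, which may only point to older cells. Cells are never modified. A tree denotes a multiset:
\[
\sem{\nil}=\emptyset,\qquad
\sem{(c,w)}=\bigl(\{y\}\uplus\sem{s}\uplus\sem{t}\bigr)+w\quad\text{if $c$ points to $(y,s,t)$.}
\]
With $\nil+w'=\nil$ and $(c,w)+w'=(c,w+w')$ we have $\sem{s+w'}=\sem{s}+w'$ for every tree $s$.

The empty set has a special handle, for which all operations are trivial. A handle for $L\neq\emptyset$ is a pair $(x,s)$ with $L=\{x\}\uplus\sem{s}$ as multisets. The handle for $\{x\}$ is $(x,\nil)$, and the shift of $(x,s)$ by $w$ is $(x+w,s+w)$. The union of $(x,s)$ and $(y,t)$ is $(x,(c,0))$, where $c$ points to a new cell $(y,s,t)$. This proves (a).

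To enumerate the set with handle $(x,s)$, output $x$, and push $s$ onto an empty stack unless it is $\nil$. While the stack is not empty, pop a tree $(c,w)$, read its cell $(y,s',t')$, output $y+w$, and push those of $s'+w$ and $t'+w$ that are not $\nil$. The trees on the stack always denote exactly the members that have not been output yet. Every round takes constant time and produces an output. The procedure is a preorder traversal of a binary tree whose depth is at most the number of cells, which bounds the height of the stack.
\end{proof}

\subsection{The enumeration algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the sets $F_A$ by Lemma~\ref{lem:compute}. Their $O(|D|)$ members have constant size and fall into a constant number of isomorphism types. We can therefore group them by type in time $O(|D|)$, using brute-force isomorphism tests.

For a type $\beta$, let $F_A^\beta$ and $L_A^\beta$ consist of the members of $F_A$ and $L_A$ of that type. Shifts preserve types, so \eqref{eq:L} gives
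\[
L^\beta_A=F^\beta_A\uplus(L^\beta_{B_1}+w_1)\uplus\cdots\uplus(L^\beta_{B_m}+w_m).
\]
Working bottom-up, we obtain a handle for $L_A^\beta$ with $O(1+|F_A|+m)=O(s_A)$ operations from Lemma~\ref{lem:sets}(a). Over all $A$ and $\beta$ this takes time $O(|D|)$.

The non-empty sets $L_S^\beta$ are exactly the sets $\{\Nb_\rho(b):b\in T\}$ for the classes $T$ of $\val(D)$. We reserve $h$ reusable stacks of height $O(|D|)$, one for each scan that can be in progress. By Lemma~\ref{lem:sets}(b), the handles for these sets then form an index. Proposition~\ref{prop:logic} now enumerates $\phi(\val(D))$ with constant delay. It outputs nodes by their names, which are their lex-representations.

It remains to check the machine model. The algorithm uses $O(|D|)$ registers, so pointers fit into short registers. Long registers hold the numbers from \eqref{eq:offset}, first components of names, and the offsets $w$ of trees. The offset of a tree is at most the first component of any name in the set that it denotes. Hence all these numbers are at most $t_S\le2^{|D|}$, and they are only copied, added and compared.
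\end{proof}

\section{Conclusions and Outlook}

On structures of bounded degree, FO-query enumeration needs only a way to list the neighborhoods of each type with the true names of their nodes. For an SLP these lists satisfy the recurrence \eqref{eq:L}. The apex condition guarantees that nearby nodes are created at nearby places of the derivation. We do not need this guarantee, because an offset occupies one register however long the corresponding path is.

As a possible route to removing the apex condition, \cite{LMS25} asks whether every SLP $D$ for a structure of degree $d$ can be turned into an equivalent apex SLP in time $f(d)\cdot|D|$. Our proof bypasses this conversion problem and does not settle it. Like the theorem in \cite{LMS25}, ours prescribes no order on the output tuples. It would be interesting to have a ranked version, as \cite{Loh26} provides for strings.

\appendix

\section{Omitted Details from Section~\ref{sec:logic}}\label{app}

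Lemma~\ref{lem:local} is a weak form of Gaifman's locality theorem \cite{Gai82}. We include the standard counting argument, which goes back to \cite{Han65,FSV95}; see also \cite[Chapter~4]{Lib04}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We use induction on $\psi$. Atomic formulas are preserved by an isomorphism of neighborhoods, and Boolean connectives are immediate. Let $\psi=\exists y\,\theta(\bar x,y)$, so that $q\ge1$. Put $r=4^{q-1}$ and let $\pi:\Nb_{4r}(\bar a)\to\Nb_{4r}(\bar a')$ be an isomorphism. By symmetry and the induction hypothesis for $\theta$, it suffices to find for every node $b$ a node $b'$ with $\bar ab\sim_r\bar a'b'$.

If $b\in\Sp_{3r}(\bar a)$, then $b'=\pi(b)$ works by Lemma~\ref{lem:basic}(b). Otherwise let $Y=\{c\in U:c\sim_r b\}$. By Lemma~\ref{lem:basic}(b), $\pi$ maps $Y\cap\Sp_{3r}(\bar a)$ bijectively onto $Y\cap\Sp_{3r}(\bar a')$. The first of these sets misses $b\in Y$. Since $Y$ is finite, the second also misses some $b'\in Y$. Lemma~\ref{lem:basic}(c) now gives $\bar ab\sim_r\bar a'b'$.
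\end{proof}

\end{document}
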